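\documentclass[a4paper,11pt,leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bF}{\mathbb F}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\sm}{\smallsetminus}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Gal}{G}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Sparse sets of primes and realization of local extensions}
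\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a set of primes of a number field. We prove that any finite collection of local Galois extensions is realized by a solvable global extension whose remaining ramification lies in $S$, provided that the rational primes below $S$ have exponent of convergence one. This covers all sets of positive upper density and many sets of density zero. A zero-free half-plane for Hecke $L$-functions lowers the required exponent. We also prove a version for every full class of finite groups. Under GRH, its hypothesis for $p$-groups with $p$ odd is optimal up to one logarithm.
\end{abstract}

\section{Introduction}

In this paper we ask how small a set $S$ of primes of a number field $K$ can be if all local extensions are to come from global extensions ramified only in $S$. Ivanov \cite{Iv2} showed that it is enough for $S$ to contain an almost Chebotarev set, that is, all primes with a given Frobenius class in some finite Galois extension, up to a set of density zero. We replace this hypothesis by a lower bound on the number of primes in $S$. We also show that it cannot be replaced by the infinitude of $S$.

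\subsection*{Large sets of primes}

Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of all $L$-functions of finite order Hecke characters, over all number fields. For a set $P$ of primes of a number field, let $P(x)$ be the set of its finite primes of norm at most $x$. We call $P$ \emph{large} if at least one of the following holds:
\[
\text{(L1)}\quad \limsup_{x\to\infty}\frac{\log\#P(x)}{\log x}=1,
\qquad\qquad
\text{(L2)}\quad \limsup_{x\to\infty}\frac{\#P(x)}{x^{\Theta}}=\infty .
\]
Condition (L1) holds whenever $\sum_{\fp\in P}\N\fp^{-1}$ diverges, and in particular when $P$ has positive upper Dirichlet density. Under the generalized Riemann hypothesis (GRH), condition (L2) says that $\#P(x)$ is not $O(\sqrt x)$. The main theorem of a recent preprint of Liu \cite{Li}, which builds on \cite{OA} and on work of Cureton and Thorner, gives $\Theta<7/8$. Granting this, $P$ is large as soon as $\#P(x)\ge x^{7/8}$ for arbitrarily large $x$. Our proofs use neither GRH nor these preprints.

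Let $\fc$ be a full class of finite groups, i.e., a class closed under subgroups, quotients and extensions. Put $\bN(\fc)=\{m\ge1:\bZ/m\bZ\in\fc\}$. For $m\in\bN(\fc)$, let $P_{\fc,m}(S)$ be the set of rational primes $q\nmid m$ such that
\begin{itemize}
\item the order of $q$ modulo $m$ lies in $\bN(\fc)$, and
\item some prime of $S$ above $q$ has residue degree over $\bQ$ in $\bN(\fc)$.
\end{itemize}
We call $S$ \emph{$\fc$-ample} if $P_{\fc,m}(S)$ is large for every $m\in\bN(\fc)$.

\subsection*{Realization of local extensions}

As in \cite{Iv2}, $K_S^R(\fc)$ is the maximal pro-$\fc$-extension of $K$ unramified outside $S$ and completely split in $R$. We write $K_\fp(\fc)$ and $K_\fp^{\nr}$ for the maximal pro-$\fc$-extension and the maximal unramified extension of $K_\fp$. For $\ell\le\infty$, let $\fc_{\le\ell}$ be the class of solvable groups whose order has no prime factor greater than $\ell$.

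\begin{thm}\label{thm:main}
Let $K$ be a number field, $\fc$ a full class of finite groups and $S$ a $\fc$-ample set of primes of $K$.
\begin{itemize}
\item[(i)] Let $\Sigma$ be a finite set of primes of $K$, and for $\fp\in\Sigma$ let $\cK_\fp/K_\fp$ be a finite Galois extension with group in $\fc$. Then there is a finite Galois extension $N/K$ with solvable group in $\fc$, unramified outside $S\cup\Sigma$, such that $N_\fp=\cK_\fp$ for all $\fp\in\Sigma$.
\item[(ii)] For every finite $R\subseteq S$ and every prime $\fp$ of $K$,
\begin{equation}\label{eq:main}
(K_S^R(\fc))_\fp=\begin{cases}
K_\fp(\fc)&\text{if }\fp\in S\sm R,\\
K_\fp(\fc)\cap K_\fp^{\nr}&\text{if }\fp\notin S,\\
K_\fp&\text{if }\fp\in R.
\end{cases}
\end{equation}
\end{itemize}
\end{thm}

For the classes of most interest the hypothesis becomes simple.

\begin{cor}\label{cor:main}
Both parts of Theorem \ref{thm:main} hold in each of the following cases.
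\begin{itemize}
\item[(a)] $\fc=\fc_{\le\ell}$ for any $\ell\le\infty$, and $S$ is large.
\item[(b)] $\fc$ is the class of all solvable groups, and the rational primes below $S$ form a large set.
\item[(c)] $\fc=\fc_{\le\ell}$, and $S$ has positive density $\delta_{K/K_0,\gamma}(S)$ in the sense of \cite{Iv2}, where $K/K_0$ is Galois and the order of $\gamma\in\Gal_{K/K_0}$ has no prime factor greater than $\ell$.
\item[(d)] $\fc$ is the class of $p$-groups, and $\{\fp\in S:\N\fp\equiv1\bmod p\}$ is large.
\end{itemize}
\end{cor}

Case (a) contains \cite[Theorem 1.1]{Iv2}, since an almost Chebotarev set has positive density. In cases (b) and (c), the set $S$ may consist entirely of primes of degree greater than one. The next result limits what can be expected.

\begin{prop}\label{prop:counter}
Let either $p$ be odd and $K=\bQ(\sqrt{-1})$, or $p=2$ and $K=\bQ(\zeta_7+\zeta_7^{-1})$. Let $S_0$ be the set of primes of $K$ above the rational primes $q\equiv1\bmod p$ that are inert in $K$. Let $\fr\ne\fr'$ be primes of $K$ above the same rational prime. Put $R=\{\fr\}$ and $S=S_0\cup S_\infty\cup R$, and let $\fc$ be the class of $p$-groups. Then $\fr'$ splits completely in $K_S^R(\fc)$, so that \eqref{eq:main} fails at $\fr'$.
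\end{prop}

For odd $p$ we have $\#S_0(x)\asymp\sqrt x/\log x$. Thus under GRH the hypothesis in (d) is optimal up to a factor $\log x$. For $p=2$ the class $\fc$ is $\fc_{\le2}$ and $\#S_0(x)\asymp x^{1/3}/\log x$. Hence the theorem of \cite{Iv2} does not extend to all infinite sets. This second set has $\gamma$-density one for both generators $\gamma$ of $\Gal_{K/\bQ}$, so the condition on the order of $\gamma$ in (c) cannot be dropped. By (c), the same set does satisfy \eqref{eq:main} for every $\ell\ge3$.

Two questions remain open. We cannot replace $\Theta$ by $\frac12$ unconditionally. We also do not know whether every infinite set $S$ suffices for $\fc_{\le\ell}$ when $\ell\ge3$.

Let us compare with earlier work. Sets of density one are treated in \cite[9.4.3]{NSW}, stable sets in \cite{Iv1}, and almost Chebotarev sets in \cite{Iv2}. All of these have positive density. Schmidt \cite{Sch} obtains pro-$p$ results for finite sets, after adding suitable primes from a set of density one. Chenevier and Clozel \cite{Ch,CC} treat certain finite sets by automorphic methods, without solvability and without a set $R$. Demeio \cite{De} solves the Grunwald problem for a prescribed solvable group up to the Brauer--Manin obstruction, but does not confine the auxiliary ramification to a given set.

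We take two ideas from \cite{Iv1,Iv2}. One is to show that the dual obstruction group dies under corestriction. The other is to enlarge residue fields until they contain $\mu_p$. In those papers the obstruction group is then bounded by the inverse of a density, which is not available here. Instead, we show that a single nontrivial universal norm produces many Heisenberg extensions in which the primes of $S$ avoid a certain Frobenius element. The large sieve rules this out. These extensions are the ones behind R\'edei symbols \cite{Re}, and the use of bilinear estimates for such symbols is familiar from the work of Smith \cite{Sm}. Our sieve lemma is a form of the Hal\'asz--Montgomery argument \cite{Mo}, combined with Linnik's device of taking powers. Proposition \ref{prop:counter} rests on a standard coprime action argument; see \cite{HM} for related uses.

\subsection*{Notation}

Number fields are subfields of $\overline{\bQ}$. We write $\Gal_L$ for the absolute Galois group of $L$, $\widetilde L$ for its normal closure over $\bQ$, and $S_\infty$ for the archimedean primes. A \emph{place} always means a place $v$ of $\overline{\bQ}$. Its restriction to $L$ is $v|_L$, and $I_v\subseteq D_v\subseteq\Gal_\bQ$ are its inertia and decomposition groups. Residue degrees are taken over $\bQ$. Characters are continuous, and we identify Galois characters with idele class characters by class field theory.

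\subsection*{Outline of the paper}

Section \ref{sec:char} contains the sieve lemma and a construction of many characters of small conductor. In Section \ref{sec:frob} we deduce an equidistribution result for Frobenius elements at primes of arbitrary degree. In Section \ref{sec:degrees} we use it to control residue degrees in towers. The results stated above are proved in Section \ref{sec:real}.

\section{Characters associated to a large set}\label{sec:char}

Fix a large set $P$ of rational primes. Let $x$ tend to infinity through a sequence of integers along which either $\#P(x)=x^{1-o(1)}$ or $\#P(x)/x^\Theta\to\infty$. In both cases $\#P(x)/\sqrt x\to\infty$.

The fields and sets that we construct depend on $x$. Assertions about them are meant for all sufficiently large $x$, after passing to a subsequence if necessary. Constants, including implied ones, are independent of $x$ and uniform over the families of characters considered. In particular, we may treat bounded integers as constants.

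\begin{Def}
A finite set is \emph{substantial} if its cardinality is $\gg\#P(x)$. A number field is \emph{moderate} if its degree is $O(1)$ and the product of the rational primes ramified in it is at most $x^{O(1)}$.
\end{Def}

Subfields, composita and normal closures of moderate fields are moderate. By the bounds of Hensel and Minkowski, a moderate field has discriminant and class number at most $x^{O(1)}$. Only $O(\log x)$ primes ramify in it, so these can be discarded from any substantial set.

\begin{lm}\label{lm:sieve}
Let $k$ be moderate, let $\cA$ be a substantial set of primes of $k$ of norm at most $x$, and let $C,\epsilon>0$ be constants. Then fewer than $x$ primitive Hecke characters $\chi$ of $k$, of finite order and with conductor of norm at most $x^C$, satisfy
\[
\Big|\sum_{\fp\in\cA}\chi(\fp)\Big|\ge\epsilon\,\#\cA .
\]
\end{lm}

\begin{proof}
Suppose that $\chi_1,\dots,\chi_x$ are distinct characters of this kind. Fix an integer $t\ge1$. Let $c(\fn)\le t!$ be the number of ways to write the ideal $\fn$ as an ordered product of $t$ elements of $\cA$. There are complex numbers $u_j$ of modulus one with
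\[
x\epsilon^t(\#\cA)^t\le\sum_\fn c(\fn)\sum_ju_j\chi_j(\fn).
\]
Let $\omega(\fn)\ge0$ be a summable weight which is positive on the support of $c$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\epsilon^{2t}(\#\cA)^{2t}\le
\Big(\sum_{c(\fn)\ne0}\frac{c(\fn)^2}{\omega(\fn)}\Big)
\Big(\frac1x\sum_\fn\omega(\fn)+\max_{i\ne j}\Big|\sum_\fn\omega(\fn)\chi_i(\fn)\overline{\chi_j(\fn)}\Big|\Big).
\end{equation}
For $i\ne j$, the product $\chi_i\overline{\chi_j}$ is a nonprincipal character to a modulus of norm at most $x^{2C}$, so its $L$-function is entire. We use the standard estimates for such $L$-functions from \cite[Chapter 5]{IK}.

Suppose first that $\#P(x)=x^{1-o(1)}$. Take $\omega(\fn)=\exp(-\N\fn/x^t)$. The first factor in \eqref{eq:CS} is $\ll(\#\cA)^t$, and $\sum\omega(\fn)\le x^{t+o(1)}$. By the convexity bound and the trivial bound for the missing Euler factors,
\[
L(s,\chi_i\overline{\chi_j})\ll(x(2+|s|))^{C'}\qquad\text{on }\Re s=\tfrac12,
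\]
where $C'$ does not depend on $t$. By Mellin inversion with the kernel $\Gamma(s)x^{ts}$, the maximum in \eqref{eq:CS} is $\ll x^{t/2+C'}$. Hence $x^{t-o(1)}\ll x^{t-1+o(1)}+x^{t/2+C'}$, which is false for $t>2C'$.

Suppose now that $\#P(x)/x^\Theta\to\infty$, so that $\Theta<1$. Take $t=1$ and $\omega(\fn)=\Lambda(\fn)\exp(-\N\fn/x)$. Only $O(x^{1/3})$ primes have norm below $x^{1/3}$, so the first factor in \eqref{eq:CS} is $\ll\#\cA/\log x$. Also $\sum\omega(\fn)\ll x$. Replacing $\chi_i\overline{\chi_j}$ by the corresponding primitive character changes the last sum by $O(\log^2x)$. The nontrivial zeros $\rho$ of its $L$-function satisfy $1-\Theta\le\Re\rho\le\Theta$, and there are $O(\log(x(2+|h|)))$ of them with $|\Im\rho-h|\le1$. Move the contour in the Mellin integral of $-\Gamma(s)x^sL'/L(s)$ to $\Re s=(1-\Theta)/2$. This bounds the sum by $O(x^\Theta\log x)$. Hence $\#\cA\ll x^\Theta$, a contradiction.
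\end{proof}

Fix a finite set $T$ of primes of $\bQ$ containing $\infty$. We also write $T$ for the set of primes above it in any number field. For a number field $L$, an integer $m\ge2$ and a set $S'$ of primes of $L$ disjoint from $T$, put
\[
V_m(L,S')=\{a\in L^*:\ m\mid \mathrm{ord}_\fp(a)\text{ for }\fp\notin T,\ \ a\in L_\fp^{*m}\text{ for }\fp\in S'\}/L^{*m}.
\]
By the unit theorem, this group has order at most $m^{\#T(L)}h_L$, where $h_L$ is the class number. The next lemma is standard and does not involve $x$.

\begin{lm}\label{lm:cft}
For $\fp\notin S'$ let $\chi_\fp\colon L_\fp^*\to\bZ/m\bZ$ be characters, almost all zero. Assume that $\sum_\fp\chi_\fp(a)=0$ for all $a\in V_m(L,S')$. Then there is a character $\Gal_L\to\bZ/m\bZ$ whose local component agrees with $\chi_\fp$ on $L_\fp^*$ for $\fp\in T$, and on the units for $\fp\notin S'\cup T$.
\end{lm}

\begin{proof}
Let $J$ be the idele group of $L$. Then $J/L^*J^m$ is the Galois group of the maximal abelian extension of exponent dividing $m$. Let $Y\subseteq J$ consist of the ideles that are units outside $T$ and equal to $1$ on $S'$. If $aj^m\in Y$ with $a\in L^*$ and $j\in J$, then $a$ defines an element of $V_m(L,S')$, so $\sum\chi_\fp$ vanishes on $aj^m$. As $Y/Y^m$ is compact, $\sum\chi_\fp$ defines a character of a closed subgroup of $J/L^*J^m$. It extends to the whole group by Pontryagin duality.
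\end{proof}

\begin{lm}\label{lm:supply}
Let $L$ be moderate and $m\ge2$ a constant. Let $B$ be a substantial set of primes of $L$ outside $T$, all of norm $\equiv1\bmod m$. Then there are $x^2$ characters $y\colon\Gal_L\to\bZ/m\bZ$, completely split in $T$, with the following properties. Their sets of ramified primes are distinct nonempty subsets of $B$ of cardinality $O(1)$. At each ramified prime, $y$ maps the inertia group onto $\bZ/m\bZ$.
\end{lm}

\begin{proof}
For $\fp\in B$ choose $\lambda_\fp\colon L_\fp^*\to\bZ/m\bZ$ which is surjective on the units. Each subset $I\subseteq B$ with $t$ elements defines a character $\sum_{\fp\in I}\lambda_\fp$ of $V_m(L,\emptyset)$. There are $\gg x^{t/2}$ such subsets, while $\#V_m(L,\emptyset)\le x^{O(1)}$. So for a large constant $t$, there are distinct subsets $I_0,\dots,I_{x^2}$ defining the same character. For $j\ge1$ apply Lemma \ref{lm:cft} with $S'=\emptyset$, taking $\chi_\fp=\lambda_\fp$ on $I_j\sm I_0$, $\chi_\fp=-\lambda_\fp$ on $I_0\sm I_j$, and $\chi_\fp=0$ elsewhere.
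\end{proof}

\section{Equidistribution of Frobenius elements}\label{sec:frob}

Fix $K$, $\fc$, a $\fc$-ample set $S$ and a prime $p\in\bN(\fc)$. Assume that $p\in T$ and that $S$ is disjoint from $T$. Put $m_0=p[K:\bQ]$. We apply Section \ref{sec:char} to $P=P_{\fc,m_1}(S)$, where $m_1$ is the least common multiple of all $m\in\bN(\fc)$ with $m\le m_0$. Let $\varphi_\fc(m)$ be the largest divisor of $\varphi(m)$ in $\bN(\fc)$. Then
\begin{equation}\label{eq:cong}
q^{\varphi_\fc(m)}\equiv1\bmod m\qquad\text{for all }q\in P\text{ and all }m\in\bN(\fc)\text{ with }m\le m_0.
\end{equation}
Let $r$ be the smallest prime in $\bN(\fc)$. Then $\varphi_\fc(r)=1$, so $q\equiv1\bmod r$ for all $q\in P$.

For every $q\in P(x)$ choose a place $w$ above $q$ such that $w|_K$ lies in $S$ and has residue degree in $\bN(\fc)$. Choose also a Frobenius element $\phi_w\in D_w$. Let $W$ be the set of these places.

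We will have to work with fields that do not contain $K$. Call a prime of an arbitrary number field \emph{allowed} if every place above it lies above $S$. Call $L'/L$ \emph{admissible} if it is a finite tower of abelian extensions with groups in $\fc$, each completely split in $T$ and ramified only at allowed primes. If $L'/L$ is admissible and $F\supseteq L$, then $L'F/F$ is admissible.

\begin{Def}
A \emph{pair} $(L,A)$ consists of a moderate field $L$ and a substantial set $A\subseteq W$ such that
\begin{itemize}
\item[(i)] the primes $w|_L$ with $w\in A$ are allowed;
\item[(ii)] the places $w\in A$ are unramified in $\widetilde L/\bQ$, and all $\phi_w$ have the same restriction to $\widetilde L$.
\end{itemize}
We write $\sigma$ for any one of these $\phi_w$. The \emph{degree} of the pair is the common residue degree $f$ of the primes $w|_L$. It is the least $f>0$ with $\sigma^f\in\Gal_L$. A \emph{refinement} of $(L,A)$ is a pair $(L',A')$ with $L'/L$ admissible and $A'\subseteq A$.
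\end{Def}

Condition (ii) can always be achieved by passing to a substantial subset of $A$, and we often do so without comment.

When $f>1$, a ramified character of $\Gal_L$ can be trivial on all $\phi_w^f$ for reasons of symmetry. For example, this happens for ring class characters of a quadratic field at inert primes. The following notions serve to exclude such symmetries.

\begin{Def}
Let $(L,A)$ be a pair of degree $f$. A place $v$ is \emph{$i$-moving} if $(\sigma^iv)|_L\ne v|_L$. It is \emph{free} if it is $i$-moving for all $0<i<f$.
\begin{itemize}
\item[(i)] The pair is \emph{separated} if for each $0<i<f$ there is a substantial set of primes $q\in P(x)$, each lying below an $i$-moving place $v$ with $v|_L$ allowed.
\item[(ii)] The pair is \emph{$M$-spread} if $[\Gal_L:\Gal_L\cap\sigma^{-i}\Gal_L\sigma^i]\ge M$ for all $0<i<f$.
\end{itemize}
\end{Def}

These notions depend only on the restriction of $\sigma$ to $\widetilde L$. A place that is $i$-moving for $(L,A)$ is $i$-moving for every pair $(L',A')$ with $L'\supseteq L$ and $A'\subseteq A$. Hence a refinement of a separated pair is separated if it has the same degree.

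\begin{lm}\label{lm:free}
Let $(L,A)$ be $M$-spread of degree $f$. Let $v$ be a place above a rational prime unramified in $L$, and let $e$ be the residue degree of $v|_L$. Then the set of $h\in\Gal_L$ for which $hv$ is not free has normalized Haar measure at most $(f-1)e/M$.
\end{lm}

\begin{proof}
Let $\phi\in D_v$ be a Frobenius element. If $hv$ is not $i$-moving, then $\sigma^ih$ lies in $\Gal_LD_v=\bigcup_{0\le j<e}\Gal_L\phi^j$. For fixed $i$ and $j$, the set of $h\in\Gal_L$ with $\sigma^ih\in\Gal_L\phi^j$ is either empty or a coset of $\Gal_L\cap\sigma^{-i}\Gal_L\sigma^i$.
\end{proof}

\begin{lm}\label{lm:spread}
Let $(L,A)$ be separated of degree $f$, and let $M$ be a constant. Then there is an $M$-spread refinement $(L',A')$ of degree $f$ such that $L'/L$ is abelian of exponent dividing $r$.
\end{lm}

\begin{proof}
Fix $t$ with $r^t\ge M$. For $0<i<f$ and $0\le j\le t$, choose pairwise disjoint substantial sets $Q_{ij}\subseteq P(x)$ of primes unramified in $L$, such that above each $q\in Q_{ij}$ there is an $i$-moving place $v_q$ with $v_q|_L$ allowed. Lemma \ref{lm:supply} gives a character $y_{ij}\colon\Gal_L\to\bZ/r\bZ$, split in $T$, whose ramified primes form a nonempty subset of $\{v_q|_L:q\in Q_{ij}\}$ of bounded size.

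Shrink $A$ so that every $y_{ij}$ is unramified on $A$ and $y_{ij}(\phi_w^f)$ is independent of $w\in A$. For fixed $i$, the $t+1$ characters $y_{ij}$ are linearly independent. Their span therefore contains a subspace $Y_i$ of dimension $t$ that vanishes on all $\phi_w^f$. Let $L'$ be the field cut out by all the $Y_i$. After shrinking $A$ again we obtain a refinement $(L',A')$ of degree $f$.

Fix $i$, and let $I\subseteq\Gal_L$ be the closed subgroup generated by the groups $I_{v_q}$ with $q\in\bigcup_jQ_{ij}$. No nonzero element of $Y_i$ vanishes on $I$, so $[I:I\cap\Gal_{L'}]\ge r^t$. On the other hand, $v_q|_L$ is the only prime of $L$ above $q$ that can ramify in $L'$. As $v_q$ is $i$-moving, $L'/\bQ$ is unramified at $\sigma^iv_q$. Hence $I\subseteq\sigma^{-i}\Gal_{L'}\sigma^i$. It follows that $\Gal_{L'}\cap\sigma^{-i}\Gal_{L'}\sigma^i$ has index at least $r^t$ in $\sigma^{-i}\Gal_{L'}\sigma^i$. Its index in $\Gal_{L'}$ is the same.
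\end{proof}

Let $(E,A)$ be a pair of degree $f$, and let $q$ be a rational prime unramified in $E$. A character of $\Gal_E$ is \emph{visible at $q$} if there is a place $v$ above $q$ such that the character is ramified at $v$ and unramified at $\sigma^iv$ for all $0<i<f$.

\begin{prop}\label{prop:equi}
Let $(E,A)$ be a pair of degree $f$, and let $Z$ be a fixed finite abelian group. Suppose we are given $x^2$ homomorphisms $y\colon\Gal_E\to Z$ and distinct sets $Q_y\subseteq P(x)$, each consisting of $O(1)$ primes unramified in $E$. Assume that
\begin{itemize}
\item[(i)] $y$ is unramified outside $Q_y\cup T$;
\item[(ii)] $\lambda\circ y$ is visible at every $q\in Q_y$, for every nontrivial complex character $\lambda$ of $Z$.
\end{itemize}
Then one of the $y$ has the following property: for every $z\in Z$, the set of $w\in A$ at which $y$ is unramified and $y(\phi_w^f)=z$ is substantial.
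\end{prop}

\begin{proof}
Let $k$ be the fixed field of $\sigma$ in $\widetilde E$. The primes $w|_k$ with $w\in A$ are distinct and have degree one, and $\phi_w$ is a Frobenius element at $w|_k$. For $\chi=\lambda\circ y$ with $\lambda\ne1$, define
\[
\chi^\natural(u)=\prod_{i=0}^{f-1}\chi(\sigma^iu\sigma^{-i}),\qquad u\in\Gal_{\widetilde E}.
\]
Since $\sigma^f\in\Gal_E$, this character is invariant under conjugation by $\sigma$. Since $\widetilde E/k$ is cyclic with generator $\sigma$, it extends to a character $\chi^\natural$ of $\Gal_k$. For $w\in A$ write $\phi_w=u\sigma$ with $u\in\Gal_{\widetilde E}$. Then
\begin{equation}\label{eq:transfer}
\chi(\phi_w^f)=\chi^\natural(u)\chi(\sigma^f)=\chi^\natural(\phi_w)\cdot\chi^\natural(\sigma)^{-1}\chi(\sigma^f),
\end{equation}
and the last two factors do not depend on $w$.

Let $q\notin T$ be unramified in $E$, so that all inertia groups above $q$ lie in $\Gal_{\widetilde E}$. If $q\notin Q_y$, then $\chi^\natural$ is unramified above $q$ by (i). If $q\in Q_y$, let $v$ be a place witnessing (ii). As $\sigma^iI_v\sigma^{-i}=I_{\sigma^iv}$, we have $\chi^\natural=\chi\ne1$ on $I_v$. So $\chi^\natural$ determines $Q_y$. For fixed $\lambda$, the $x^2$ characters $(\lambda\circ y)^\natural$ are therefore distinct. They have bounded order and cut out moderate fields, so their conductors have norm at most $x^{O(1)}$.

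Apply Lemma \ref{lm:sieve} with $\epsilon=1/(4\#Z)$ to each $\lambda\ne1$. It excludes fewer than $x\,\#Z$ of the $y$. For any remaining $y$, equation \eqref{eq:transfer} gives
\[
\Big|\sum_{w\in A}\lambda(y(\phi_w^f))\Big|\le\epsilon\,\#A+O(1)\qquad\text{for all }\lambda\ne1,
\]
where the error term accounts for the places above $Q_y$. By Fourier inversion on $Z$, each value $z$ is taken at least $\#A/(2\#Z)$ times at places not above $Q_y$.
\end{proof}

\section{Residue degrees in admissible extensions}\label{sec:degrees}

We keep the setting of Section \ref{sec:frob}.

\begin{prop}\label{prop:degree}
Let $(L,A)$ be a separated pair of degree $f$, and let $m\in\bN(\fc)$ with $m\le m_0$. Then there are refinements $(F,A')$ and $(F,A'')$, with the same field $F$, of degrees $f$ and $mf$.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $m>1$ and put $m'=\varphi_\fc(m)<m$. By induction there are refinements $(F_1,A_1')$ and $(F_1,A_1'')$ of degrees $f$ and $m'f$. The first is separated. By Lemma \ref{lm:spread} it has an $rm'f^2$-spread refinement $(F_2,A_2)$ of degree $f$, with $F_2/F_1$ abelian of exponent dividing $r$.

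Let $B$ be the set of primes $w|_{F_2}$ with $w\in A_1''$ unramified in $\widetilde F_2/\bQ$. These primes are allowed, have distinct residue characteristics, and have residue degree $m'f$ or $rm'f$. By \eqref{eq:cong} their norms are $\equiv1\bmod m$. Lemma \ref{lm:supply} gives $x^2$ characters $y\colon\Gal_{F_2}\to\bZ/m\bZ$ ramified only in $B$. Let $Q_y$ be the set of residue characteristics of the ramified primes of $y$.

By Lemma \ref{lm:free}, above each ramified prime of $y$ there is a place $v$ that is free for $(F_2,A_2)$. Every nontrivial $\lambda\circ y$ is ramified at $v$. For $0<i<f$, the prime $(\sigma^iv)|_{F_2}$ differs from $v|_{F_2}$ and has the same residue characteristic, so it is not in $B$. Thus $\lambda\circ y$ is visible at every $q\in Q_y$.

Choose $y$ by Proposition \ref{prop:equi}, and let $F$ be the field it cuts out. Then $F$ is moderate and admissible over $L$. Take $A'$ and $A''$ inside the subsets of $A_2$ on which $y(\phi_w^f)$ equals $0$ and $1$, respectively.
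\end{proof}

\begin{prop}\label{prop:separate}
Every pair $(L,A)$ whose degree $f$ lies in $\bN(\fc)$ and satisfies $f\le m_0$ has a separated refinement of degree $f$.
\end{prop}

\begin{proof}
\emph{Step 1: a separated subfield.} In this step we work in $\Gal_{\widetilde L/\bQ}$. Put
\[
H=\Gal_{\widetilde L/L},\qquad X=H\langle\sigma\rangle,\qquad H_0=\{g:gX=X\}.
\]
Then $H_0$ is a group and $H\subseteq H_0\subseteq X$. Let $f_0$ be the least positive integer with $\sigma^{f_0}\in H_0$. Then $f_0\mid f$ and $H_0=H\langle\sigma^{f_0}\rangle$, so $[H_0:H]=f/f_0$.

Let $L_0\subseteq L$ be the fixed field of $H_0$. For $w\in A$ the prime $w|_{L_0}$ has residue degree $f_0$. As $[L:L_0]=f/f_0$, the prime $w|_L$ is the only prime of $L$ above it. Hence $w|_{L_0}$ is allowed, and $(L_0,A)$ is a pair of degree $f_0$.

Let $0<i<f_0$. Since $\sigma^iX\ne X$, there is $h\in H$ with $\sigma^ih\notin X=H_0\langle\sigma\rangle$. Lift $h$ to $\Gal_L$. For every $w\in A$ we get
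\[
(\sigma^ihw)|_{L_0}\ne w|_{L_0}=(hw)|_{L_0}.
\]
Thus $(L_0,A)$ is separated.

\emph{Step 2: returning to $L$.} Apply Proposition \ref{prop:degree} to $(L_0,A)$ with $m=f/f_0$. It gives refinements $(F,A')$ and $(F,A'')$ of degrees $f_0$ and $f$. After shrinking $A'$, the pair $(LF,A')$ is a refinement of $(L,A)$ of degree $\mathrm{lcm}(f,f_0)=f$. We show that it is separated. Let $\sigma=\phi_w$ for some $w\in A'$, and let $0<i<f$.

Suppose $f_0\nmid i$. Since $\sigma^{f_0}\in\Gal_{L_0}$, a place that is $(i\bmod f_0)$-moving for $(L_0,A)$ is $i$-moving for $(LF,A')$. Step 1 provides enough such places.

Suppose $f_0\mid i$, so that $\sigma^i\in\Gal_F$. We claim that every $v\in A''$ is $i$-moving. Otherwise $\sigma^i=gd$ with $g\in\Gal_{LF}$ and $d\in D_v$, and then $d\in\Gal_F\cap D_v$. The completions of $F$ and $L$ at $v$ coincide, since both are unramified of degree $f$ over $\bQ_q$, where $q$ is the prime below $v$. Hence $d\in\Gal_L$, and so $\sigma^i\in\Gal_L$. This contradicts $0<i<f$.
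\end{proof}

\section{Realization of local extensions}\label{sec:real}

\subsection{Reduction to a statement on norms}

Let $K,\fc,S,p,T$ be as in Section \ref{sec:frob}. For a finite extension $L/K$ write $V(L)=V_p(L,S_L)$, where $S_L$ is the set of primes above $S$. These groups are finite, and the norm maps $V(L')$ to $V(L)$ for $L'\supseteq L$.

\begin{claim}\label{claim}
There is an admissible extension $L/K$ such that the norm $V(L)\to V(K)$ is trivial.
\end{claim}

We first deduce Theorem \ref{thm:main} from the claim.

\emph{Step 1.} Let $\Sigma$ be a finite set of primes of $K$, and let $\chi_\fp\colon K_\fp^*\to\bZ/p\bZ$ be characters for $\fp\in\Sigma$. Choose $T$ containing $p$, $\infty$ and the primes below $\Sigma$, and put $\chi_\fp=0$ for $\fp\notin\Sigma$. The set $S\sm T$ is still $\fc$-ample. Let $L$ be the field given by the claim for this set. As $T$ splits completely in $L$, each $\chi_\fp$ with $\fp\in T$ is also a character of $L_\fP^*$ for every $\fP\mid\fp$. For $a\in V(L)$ we have
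\[
\sum_{\fp\in T}\sum_{\fP\mid\fp}\chi_\fp(a_\fP)=\sum_{\fp\in T}\chi_\fp(\N_{L/K}a)=0,
\]
where $a_\fP$ is the image of $a$ in $L_\fP=K_\fp$. By Lemma \ref{lm:cft} there is a character $\Gal_L\to\bZ/p\bZ$, unramified outside $S\cup\Sigma$, with local component $\chi_\fp$ at every prime above every $\fp\in\Sigma$.

\emph{Step 2.} Let $\Sigma$ and $\cK_\fp$ be as in Theorem \ref{thm:main}(i). Consider the finite Galois extensions $N/K$ with solvable group in $\fc$ that are unramified outside $S\cup\Sigma$ and satisfy $N_\fp\subseteq\cK_\fp$ for all $\fp\in\Sigma$. Choose one for which $\prod_{\fp\in\Sigma}[N_\fp:K_\fp]$ is maximal.

Suppose that $N_\fP\ne\cK_\fp$ for some $\fp\in\Sigma$ and $\fP\mid\fp$. Local Galois groups are solvable, so $\cK_\fp/N_\fP$ has a cyclic subextension of some prime degree $p\in\bN(\fc)$. The set $S_N$ is $\fc$-ample, because the local degrees of $N/K$ lie in $\bN(\fc)$. Apply Step 1 to $(N,S_N,\Sigma_N)$, prescribing this cyclic extension at $\fP$ and the zero character at the other primes of $\Sigma_N$.

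The resulting character cuts out a tower of abelian $\fc$-extensions of $N$, unramified outside $S\cup\Sigma$. All its completions above $\Sigma$ embed in the corresponding fields $\cK_\fp$, and those above $\fP$ are larger than $N_\fP$. Since the $\cK_\fp/K_\fp$ are Galois, the normal closure of this tower over $K$ contradicts the choice of $N$. This proves (i).

\emph{Step 3.} The left side of \eqref{eq:main} is clearly contained in the right side. For the converse, let $\fp\notin R$, and let $\cK_\fp/K_\fp$ be any finite Galois subextension of the right side. Apply (i) with $\Sigma=R\cup\{\fp\}$ and trivial extensions at $R$. The resulting field lies in $K_S^R(\fc)$. This proves (ii).

\subsection{Vanishing of universal norms}

For an admissible extension $L/K$, let $U(L)\subseteq V(L)$ be the intersection of the groups $\N_{L'/L}V(L')$ over all admissible $L'/L$.

\begin{prop}\label{prop:heis}
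Let $(L,A)$ be a $2f^2$-spread pair of degree $f$ with $L/K$ admissible. Assume that $q^f\equiv1\bmod p$ for all $q\in P$. Then $U(L)=1$.
\end{prop}

\begin{proof}
Suppose that $1\ne a\in U(L)$, and put $E=L(\mu_p,\sqrt[p]a)$. The extension $E/L$ is unramified outside $T$, so $E$ is moderate. For $w\in A$, the completion of $L$ at $w$ contains $\mu_p$ and a $p$-th root of $a$. Hence, after shrinking $A$, the pair $(E,A)$ has degree $f$.

Apply Lemma \ref{lm:supply} to $L$ with $m=p$ and $B=\{w|_L:w\in A\}$. We get $x^2$ characters $y$. Each cuts out an admissible cyclic extension $L_y/L$ of degree $p$. Let $Q_y$ be the set of residue characteristics of its ramified primes. These sets are distinct and consist of primes unramified in $E$. As $L_y/L$ is totally ramified at some prime outside $T$, it is linearly disjoint from $E/L$.

\emph{Step 1: a Heisenberg extension.} Since $a\in U(L)$, it is the norm of some $a_y\in V(L_y)$. Let $\tau$ generate $\Gal_{L_y/L}$ and put
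\[
b=a_y^{(\tau-1)^{p-2}}\in V(L_y).
\]
In $\bF_p[\tau]$ we have $(\tau-1)^{p-1}=1+\tau+\dots+\tau^{p-1}$. Hence $b^{\tau-1}=a$ in $L_y^*/L_y^{*p}$. By linear disjointness $a$ is nontrivial in this group. As $a$ is fixed by $\tau$ and $b$ is not, the two classes are independent. They remain independent over $L_y(\mu_p)$, whose degree over $L_y$ is prime to $p$. Put
\[
F_y=L_y(\mu_p,\sqrt[p]a,\sqrt[p]b)=EL_y(\sqrt[p]b).
\]
The group $\langle a,b\rangle$ is stable under $\tau$, so $F_y/L$ is Galois. It has degree $p^3$ over $L(\mu_p)$ and degree $p^2$ over $E$, and $F_y/L_y$ is unramified outside $T$.

\emph{Step 2: its inertia groups.} Let $v$ be a place at which $L_y/L$ is ramified, and let $\bar I$ be the image of $I_v$ in $\Gal_{F_y/L}$. Then $\bar I$ has order $p$, lies in $\Gal_{F_y/E}$ and maps onto $\Gal_{L_y/L}$. Thus
\[
\Gal_{F_y/E}=\bar I\times\Gal_{F_y/EL_y}\cong(\bZ/p\bZ)^2 .
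\]
The subgroup $\bar I$ is not normal in $\Gal_{F_y/L}$. Otherwise it would be central in the $p$-group $\Gal_{F_y/L(\mu_p)}$. Then $\tau$ would act trivially on $\Gal_{F_y/L_y(\mu_p)}=\Hom(\langle a,b\rangle,\mu_p)$, contradicting $b^{\tau-1}=a\ne1$.

Let $\lambda$ be a nontrivial character of $\Gal_{F_y/E}$. Its kernel has order $p$, so it contains at most one conjugate of $\bar I$. There are at least two conjugates. Therefore $\lambda$ is ramified at $hv$ for a set of $h\in\Gal_L$ of measure at least $\frac12$. By Lemma \ref{lm:free}, the set of $h$ for which $hv$ is not free for $(L,A)$ has measure at most $(f-1)f/(2f^2)<\frac12$.

So $\lambda$ is ramified at some place $hv$ that is free for $(L,A)$. For $0<i<f$, the prime $(\sigma^ihv)|_L$ is not in $B$, so $F_y/E$ is unramified at $\sigma^ihv$. Hence $\lambda$ is visible at the rational prime below $v$. This holds for every prime of $Q_y$.

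\emph{Step 3: the contradiction.} Identify each $\Gal_{F_y/E}$ with $Z=(\bZ/p\bZ)^2$. By Step 2, the resulting homomorphisms $\Gal_E\to Z$ satisfy the hypotheses of Proposition \ref{prop:equi}. So there are $y$ and $w\in A$ such that $F_y/E$ is unramified at $w$ and the Frobenius element at $w$ is a nontrivial element of $\Gal_{F_y/EL_y}$. Then $w|_{EL_y}$ is inert in $F_y=EL_y(\sqrt[p]b)$. But $w$ lies above $S$ and $b\in V(L_y)$, so $b$ is a $p$-th power in the completion of $L_y$ at $w$. This is a contradiction.
\end{proof}

\subsection{Construction of the tower}

We now prove Claim \ref{claim}. Choose a substantial set $A\subseteq W$ such that $(K,A)$ is a pair. Its degree $f_1$ lies in $\bN(\fc)$ and is at most $[K:\bQ]$. Put $f=\varphi_\fc(p)f_1$. Then $f\in\bN(\fc)$ and $f\le m_0$, and $q^f\equiv1\bmod p$ for all $q\in P$ by \eqref{eq:cong}. We refine the pair four times.
\begin{itemize}
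\item[(1)] Proposition \ref{prop:separate} gives a separated pair of degree $f_1$.
\item[(2)] Proposition \ref{prop:degree} with $m=\varphi_\fc(p)$ gives a pair of degree $f$.
\item[(3)] Proposition \ref{prop:separate} gives a separated pair of degree $f$.
\item[(4)] Lemma \ref{lm:spread} gives a $2f^2$-spread pair $(L,A')$ of degree $f$.
\end{itemize}
By Proposition \ref{prop:heis}, $U(L)=1$ for some large $x$, which we now fix. The group $V(L)$ is finite, and composita of admissible extensions are admissible. Hence $\N_{L'/L}V(L')=1$ for a single admissible extension $L'/L$. Then $L'/K$ is admissible and $\N_{L'/K}V(L')=1$. This proves Claim \ref{claim}, and with it Theorem \ref{thm:main}. \qed

\subsection{Examples and counterexamples}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We check that $S$ is $\fc$-ample. A number field has $O(\sqrt x)$ primes of degree at least two and norm at most $x$. So the primes of degree one in a large set lie above a large set of rational primes.

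If $m\in\bN(\fc_{\le\ell})$, then $\varphi(m)\in\bN(\fc_{\le\ell})$. For these classes the condition on the order of $q$ modulo $m$ is therefore automatic. This gives (a) and (b).

In (c), let $d$ be the order of $\gamma$. The hypothesis says that the primes $\fp\in S$ with Frobenius element $\gamma$ over $K_0$ contribute a positive proportion of the sum $\sum\N\fp^{-s}$ over all primes with this Frobenius element, as $s\to1/d$. Hence the primes $\fp_0$ of $K_0$ below them satisfy $\sum\N\fp_0^{-1}=\infty$. Those $\fp_0$ of degree one lie above a large set of rational primes, and the corresponding $\fp$ have residue degree $d\in\bN(\fc)$.

In (d), it suffices to note that a prime $q\equiv1\bmod p$ has $p$-power order modulo every power of $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
In both cases $K/\bQ$ is cyclic of degree prime to $p$, and $K$ has narrow class number one. Let $\Omega$ be the maximal pro-$p$-extension of $K$ unramified outside $S_0\cup S_\infty$. It is Galois over $\bQ$. Put $G=\Gal_{\Omega/K}$.

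The Frattini quotient $\bar G$ of $G$ is generated by the images of the inertia groups at the primes $\fp\in S_0$, and these are tame. Let $q$ be the rational prime below such a $\fp$. A Frobenius element at $q$ restricts to a generator of $\Gal_{K/\bQ}$, and it acts on the tame inertia group by raising to the power $q\equiv1\bmod p$. Hence $\Gal_{K/\bQ}$ acts trivially on $\bar G$.

By the Schur--Zassenhaus theorem, $\Gal_{\Omega/\bQ}=G\rtimes\Delta$ with $\Delta\cong\Gal_{K/\bQ}$. By Burnside's theorem, an automorphism of a pro-$p$-group that has order prime to $p$ and is trivial on the Frattini quotient is the identity. So $\Gal_{\Omega/\bQ}=G\times\Delta$, and every Galois subextension of $\Omega/K$ is Galois over $\bQ$. This applies to $K_S^R(\fc)\subseteq\Omega$. Since $\fr$ splits completely in this field, so does its conjugate $\fr'$. But $\fr'\notin S$, so the right side of \eqref{eq:main} at $\fr'$ is the unramified $\bZ_p$-extension of $K_{\fr'}$.
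\end{proof}

\begin{thebibliography}{NSW}

\bibitem[Ch]{Ch} G. Chenevier, \emph{On number fields with given ramification}, Compos. Math. 143 (2007), 1359--1373.

\bibitem[CC]{CC} G. Chenevier, L. Clozel, \emph{Corps de nombres peu ramifi\'es et formes automorphes autoduales}, J. Amer. Math. Soc. 22 (2009), 467--519.

\bibitem[De]{De} J. L. Demeio, \emph{Solvable descent and the Grunwald problem for solvable groups}, arXiv:2604.18099.

\bibitem[HM]{HM} F. Hajir, C. Maire, \emph{Analytic Lie extensions of number fields with cyclic fixed points and tame ramification}, arXiv:1710.09214.

\bibitem[Iv1]{Iv1} A. Ivanov, \emph{Stable sets of primes in number fields}, Algebra Number Theory 10 (2016), 1--36.

\bibitem[Iv2]{Iv2} A. Ivanov, \emph{Densities of primes and realization of local extensions}, Trans. Amer. Math. Soc. 371 (2019), 83--103. Numbering follows arXiv:1309.7853.

\bibitem[IK]{IK} H. Iwaniec, E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

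\bibitem[Li]{Li} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem[Mo]{Mo} H. L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt, K. Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem[OA]{OA} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, github.com/openai/math.

\bibitem[Re]{Re} L. R\'edei, \emph{Ein neues zahlentheoretisches Symbol mit Anwendungen auf die Theorie der quadratischen Zahlk\"orper. I}, J. Reine Angew. Math. 180 (1939), 1--43.

\bibitem[Sch]{Sch} A. Schmidt, \emph{\"Uber Pro-$p$-Fundamentalgruppen markierter arithmetischer Kurven}, J. Reine Angew. Math. 640 (2010), 203--235.

\bibitem[Sm]{Sm} A. Smith, \emph{$2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture}, arXiv:1702.02325.

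\end{thebibliography}

\end{document}
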